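\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}{Claim}
\renewcommand*{\theclaim}{\Alph{claim}}
\newtheorem{subclaim}{Claim}[claim]

\newcommand{\IDp}{\textsc{Identifying Code}}
\newcommand{\OLDp}{\textsc{Open Locating-Dominating Set}}
\newcommand{\LDp}{\textsc{Locating-Dominating Set}}
\newcommand{\MDp}{\textsc{Metric Dimension}}
\newcommand{\Eq}{\mathrm{Eq}}
\newcommand{\opt}{\mathrm{opt}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}

\title{Identifying codes and metric dimension in unit interval graphs and bipartite permutation graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

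\begin{abstract}
An \emph{identifying code} of a graph is a set of vertices that meets the closed neighborhoods in nonempty, pairwise distinct sets. Finding a smallest one is NP-hard on interval graphs and on permutation graphs. The same holds for locating-dominating sets, open locating-dominating sets and resolving sets (the metric dimension). In [F.~Foucaud, G.~B.~Mertzios, R.~Naserasr, A.~Parreau and P.~Valicov, \emph{Algorithmica}, 78:914--944, 2017], the complexity of these four problems was left open for unit interval graphs and for bipartite permutation graphs. We decide all eight cases. The metric dimension can be computed in polynomial time on both classes, whereas location-domination is NP-complete on both. Minimum identifying codes can be found in randomized polynomial time in unit interval graphs, and the problem is NP-complete on bipartite permutation graphs. For open locating-dominating sets, the two classes exchange roles. The four hardness results are best possible, in the sense that each problem becomes polynomial on every proper hereditary subclass.
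\end{abstract}

\section{Introduction}

All graphs in this article are finite, simple and undirected. For a vertex $v$ of a graph $G$, we write $N(v)$ for the set of its neighbors and $N[v]$ for $N(v)\cup\{v\}$. A set $S\subseteq V(G)$ is an \emph{identifying code}~\cite{KCL} if the sets $N[v]\cap S$, for $v\in V(G)$, are nonempty and pairwise distinct. If this holds for the sets $N(v)\cap S$ instead, then $S$ is an \emph{open locating-dominating set}~\cite{SeoSlater}. If it is required only for the vertices $v\notin S$, then $S$ is a \emph{locating-dominating set}~\cite{Slater88}. Finally, in a connected graph, a vertex $s$ \emph{resolves} two vertices $u,v$ if $d(s,u)\ne d(s,v)$, and $S$ is a \emph{resolving set} if every two distinct vertices are resolved by a member of $S$. The least size of a resolving set is the \emph{metric dimension}~\cite{HM,Slater75}. The problems \IDp, \OLDp, \LDp\ and \MDp\ ask, for a graph $G$ and an integer $k$, whether $G$ has a set of the respective kind with at most $k$ vertices.

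These sets model the placement of sensors that locate a fault in a network. There are two basic questions about them: how large the optimum can be, and when it can be computed. On the first question, Chakraborty, Foucaud, Henning and Lehtil\"a~\cite{CFHL} proved that a connected triangle-free graph of order $n$ and maximum degree $\Delta\ge3$ has an identifying code of size at most $\frac{\Delta-1}{\Delta}n+\frac1\Delta$. This is the triangle-free case of a conjecture from~\cite{FKKR}. We do not pursue that conjecture here. Our subject is the second question, for which the $(X,Y)$-identifying codes introduced in~\cite{CFHL} provide a convenient setting.

The hypotheses of~\cite{CFHL} do not make the optimum easy to compute, since \IDp\ is NP-complete on planar bipartite graphs of maximum degree~$3$~\cite{Fou15}. It is therefore natural to look at classes with a linear structure, where domination itself is easy. Foucaud, Mertzios, Naserasr, Parreau and Valicov~\cite{FMNPV} showed that all four problems are nevertheless NP-complete on interval graphs and on permutation graphs. They left open the two main subclasses. A \emph{unit interval graph} is the intersection graph of intervals of equal length on the real line. A \emph{bipartite permutation graph} is a bipartite intersection graph of segments joining two parallel lines; these are exactly the triangle-free permutation graphs.

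\begin{problem}[\cite{FMNPV}]\label{prob}
Determine the complexity of \IDp, \OLDp, \LDp\ and \MDp\ on unit interval graphs and on bipartite permutation graphs.
\end{problem}

For identifying codes in unit interval graphs, the question goes back to Foucaud's thesis~\cite{Thesis}, which gives a polynomial-time approximation scheme. A $6$-approximation is known for all interval graphs~\cite{BLLPT}. Dey, Foucaud, Nandy and Sen~\cite{DFNS} studied the related problem of identifying points on a line by given intervals. They proved it NP-complete in general and gave an approximation scheme for intervals of equal length. Polynomial-time algorithms for \MDp\ are known for rather few classes. These include trees~\cite{HM,Slater75}, outerplanar graphs~\cite{DPSL}, cographs~\cite{ELW} and chain graphs~\cite{FHHMS}, the last of which form a subclass of the bipartite permutation graphs. To our knowledge, none of the eight cases of Problem~\ref{prob} had been decided. Our main result decides all of them; see also Table~\ref{tab}.

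\begin{theorem}\label{thm:main}
The following hold.
\begin{enumerate}
\item[(a)] \IDp\ on unit interval graphs and \OLDp\ on bipartite permutation graphs are in RP. If a solution exists, then a minimum one can be found in randomized polynomial time, with exponentially small probability of failure.
\item[(b)] \IDp\ is NP-complete on bipartite permutation graphs, \OLDp\ is NP-complete on unit interval graphs, and \LDp\ is NP-complete on both classes.
\item[(c)] \MDp\ can be solved in deterministic polynomial time on both classes.
\end{enumerate}
\end{theorem}

Here RP is the class of problems with a polynomial-time randomized algorithm that rejects every negative instance and accepts every positive instance with probability at least $1/2$. In particular, the problems in (a) are not NP-complete unless $\mathrm{NP}=\mathrm{RP}$. We do not have a deterministic polynomial-time algorithm for them.

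\begin{table}[ht]
\centering
\begin{tabular}{|l|c|c|}
\hline
Problem & Unit interval & Bipartite permutation\\ \hline\hline
\IDp & RP & NP-complete\\ \hline
\OLDp & NP-complete & RP\\ \hline
\LDp & NP-complete & NP-complete\\ \hline
\MDp & P & P\\ \hline
\end{tabular}
\caption{The answer to Problem~\ref{prob}.}\label{tab}
\end{table}

In part (a), separating the vertices is an edge cover problem, as observed in~\cite{DFNS}. The obstacle is domination, which asks the edge cover to cross every cut of a chain. We remove the edge covers that miss a cut by an identity between generating polynomials. For parts (b) and (c), we view the graphs of both classes as two-dimensional arrays of vertices. In the neighborhood problems, a chosen vertex acts only on its own row and the two adjacent rows, and this suffices to simulate vertex cover in planar graphs. In the distance problem, a chosen vertex cuts all other rows at the same place, and this allows dynamic programming along the second coordinate.

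\medskip
\textbf{Structure of the paper.} Section~\ref{sec:prelim} collects the tools: families of intervals in Subsection~\ref{sec:XY}, the structure of the two classes in Subsection~\ref{sec:orders}, two algebraic facts in Subsection~\ref{sec:alg}, and drawings of planar graphs in Subsection~\ref{sec:planar}. Theorem~\ref{thm:main} is proved in Section~\ref{sec:main}. Section~\ref{sec:beyond} gives consequences for more general codes and for hereditary subclasses, and Section~\ref{sec:conclu} lists open questions.

\section{Preliminaries and known results}\label{sec:prelim}

For integers $a,b$, let $[a,b]=\{a,a+1,\dots,b\}$. An \emph{interval} of a linearly ordered set is a set of consecutive elements. The number $\ind{P}$ is $1$ if the statement $P$ holds and $0$ otherwise. We write $\tau(G)$ for the least size of a vertex cover of $G$. It follows from the definitions that identifying codes and open locating-dominating sets are locating-dominating sets.

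\subsection{$(X,Y)$-identifying codes and families of intervals}\label{sec:XY}

Let $X,Y\subseteq V(G)$. Following~\cite{CFHL}, a set $C\subseteq Y$ is an \emph{$(X,Y)$-identifying code} if the sets $N[x]\cap C$, for $x\in X$, are nonempty and pairwise distinct. This depends only on the traces $N[y]\cap X$ for $y\in C$. For a family $F$ of subsets of $X$, let $F(x)$ be the set of members of $F$ that contain $x$. We say that $F$ \emph{identifies} $X$ if the sets $F(x)$ are nonempty and pairwise distinct.

A family of nonempty intervals of $[1,n]$ is \emph{proper} if it has no two members $[l,r]$ and $[l',r']$ with $l<l'$ and $r'<r$.

\begin{lemma}\label{lem:consecutive}
A proper family $F$ identifies $[1,n]$ if and only if $F(x)\neq\emptyset$ for all $x\in[1,n]$ and $F(x)\ne F(x+1)$ for all $x\in[1,n-1]$.
\end{lemma}

\begin{proof}
The conditions are clearly necessary. Suppose that they hold and that $F(x)=F(y)$ with $x<y$. Choose $J\in F(x)$, so that $[x,y]\subseteq J$. Choose $I\in F$ containing exactly one of $x$ and $x+1$. If $x\in I$, then $y\in I$ and hence $x+1\in I$, which is false. Thus $x+1\in I$ and $x,y\notin I$. It follows that $I\subseteq[x+1,y-1]$, and so $F$ is not proper.
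\end{proof}

\subsection{Orderings and distances}\label{sec:orders}

We use the standard characterizations of the two classes in the following form.

\begin{theorem}[\cite{LO,SBS}]\label{thm:orders}
The following hold, and in each case the orders can be found in polynomial time.
\begin{enumerate}
\item[(a)] A graph is a unit interval graph if and only if its vertices can be ordered so that every set $N[v]$ is an interval, whose first and last elements are nondecreasing functions of $v$.
\item[(b)] A bipartite graph without isolated vertices is a permutation graph if and only if its two parts can be ordered so that every set $N(v)$ is an interval, whose first and last elements are nondecreasing functions of $v$ on each part.
\end{enumerate}
\end{theorem}

The next lemma describes all distances by two coordinates. For unit interval graphs, it is essentially the distance labeling of Gavoille and Paul~\cite{GP}. The partition of a bipartite permutation graph into rows appears in~\cite{BL}. We give one proof for both classes.

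\begin{lemma}\label{lem:dist}
Let $G$ be a connected graph with at least two vertices. Suppose that $G$ is a unit interval graph and $c=1$, or that $G$ is a bipartite permutation graph and $c=2$. One can compute in polynomial time a partition of $V(G)$ into \emph{rows} $R_0,R_1,\dots$ and a linear order $\prec$ on $V(G)$ such that, for distinct vertices $u\in R_i$ and $v\in R_j$ with $i\le j$,
\[
d(u,v)=\begin{cases} j-i, &\text{if $i<j$ and $v\prec u$},\\ j-i+c, &\text{otherwise}.\end{cases}
\]
\end{lemma}

\begin{proof}
Let $<$ denote the orders from Theorem~\ref{thm:orders}. Put $I(v)=N[v]$ if $c=1$ and $I(v)=N(v)$ if $c=2$. Let $f(v)$ and $g(v)$ be the first and last elements of $I(v)$. Let $r$ be the first vertex of $G$ if $c=1$, and the first vertex of one part if $c=2$. Let $R_i$ be the set of vertices at distance $i$ from $r$.

Define $T_0=\{r\}$ and $T_{i+1}=\bigcup_{v\in T_i}I(v)$, so that $T_i=R_i\cup R_{i-c}\cup R_{i-2c}\cup\cdots$. We show by induction that $T_i$ is the initial interval whose last element is $b_i=g^i(r)$. Since $g$ is nondecreasing, every element of $T_{i+1}$ is at most $g(b_i)$. Conversely, if $w\le g(b_i)$, then $f(w)\le f(g(b_i))\le b_i$, and so $w\in I(f(w))\subseteq T_{i+1}$.

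Let $v\in R_{i+1}$. We have just seen that $f(v)\in T_i$, and therefore $f(v)\in R_i$. Moreover, $g(v)\ge b_i$. This is clear if $i=0$. If $c=1$, it follows from $v>b_i$. If $c=2$ and $i\ge1$, it follows from $v>b_{i-1}$. Hence $v$ is adjacent to $b_i$, and
\begin{equation}\label{eq:down}
N(v)\cap R_i=\{u\in R_i: u\ge f(v)\}.
\end{equation}
Two vertices $u<v$ of $R_{i+1}$ are at distance $c$. Indeed, if $c=1$, then $f(v)\le b_i<u<v$, so they are adjacent. If $c=2$, then they lie in the same part and have the common neighbor $b_i$. As $R_0=\{r\}$, this settles pairs in the same row.

Now let $u\in R_i$ and $v\in R_j$ with $i<j$, and put $w=f^{j-i}(v)\in R_i$. We have $d(u,v)\ge j-i$, with equality if and only if some path from $v$ to $u$ descends one row at each step. By~\eqref{eq:down} and the monotonicity of $f$, this happens if and only if $u\ge w$. If $u<w$, then $j-i<d(u,v)\le j-i+c$. Thus $d(u,v)=j-i+c$, where for $c=2$ we use that $G$ is bipartite.

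Finally, associate with $v\in R_j$ the sequence $(f^j(v),f^{j-1}(v),\dots,f(v),v,+\infty)$, and let $\prec$ be the lexicographic order of these sequences. For $u,v,w$ as above, the monotonicity of $f$ gives $v\prec u$ if $w<u$, and $u\prec v$ if $u<w$. If $u=w$, then $v\prec u$ because of the entry $+\infty$. Hence $v\prec u$ if and only if $u\ge w$.
\end{proof}

\subsection{Matchings and polynomials}\label{sec:alg}

The use of randomly evaluated determinants in matching problems is due to Lov\'asz~\cite{Lov}. We need the following standard variant.

\begin{lemma}\label{lem:pf}
Let $A$ be a graph in which every edge $e$ has a weight $\alpha_e$ and every vertex $v$ has a weight $\beta_v$, all in the field $\mathbb F_{2^s}$. Then
\[
\mu=\sum_{M}\ \prod_{e\in M}\alpha_e\prod_{v\notin V(M)}\beta_v,
\]
where $M$ ranges over all matchings of $A$, can be computed with a number of field operations polynomial in $|V(A)|$ and $s$.
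\end{lemma}

\begin{proof}
Adding an isolated vertex of weight $1$ does not change $\mu$, so we may assume that $|V(A)|$ is even. Let $B$ be the matrix with zero diagonal and with $B_{uv}=\alpha_{uv}+\beta_u\beta_v$ for $u\ne v$, where $\alpha_{uv}=0$ for non-edges. In characteristic $2$, this matrix is alternating, and its Pfaffian is the sum of $\prod_{uv\in\pi}B_{uv}$ over all partitions $\pi$ of $V(A)$ into pairs. When the products are expanded, the term of a matching $M$ appears once for each partition of $V(A)\setminus V(M)$ into pairs. The number of these partitions has the form $1\cdot3\cdots(2k-1)$ and is odd. So the Pfaffian equals $\mu$. Hence $\det B=\mu^2$ and $\mu=(\det B)^{2^{s-1}}$.
\end{proof}

\begin{lemma}[\cite{Sch,Zip}]\label{lem:SZ}
A nonzero polynomial of total degree at most $d$ over a finite field $\mathbb F$ vanishes at a uniformly random point with probability at most $d/|\mathbb F|$.
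\end{lemma}

\subsection{Planar graphs}\label{sec:planar}

\begin{theorem}[\cite{GJS}]\label{thm:VC}
Given a planar graph $\Gamma$ and an integer $k$, it is NP-complete to decide whether $\tau(\Gamma)\le k$.
\end{theorem}

We write points of the plane as $(i,x)$, where $i$ is the \emph{height} and $x$ is the \emph{abscissa}. A \emph{visibility drawing} of $\Gamma$ represents the vertices by pairwise disjoint vertical segments. It represents each edge $uv$ by a horizontal segment that has its ends on the segments of $u$ and $v$ and meets no other vertical segment.

\begin{theorem}[\cite{RT,TT}]\label{thm:vis}
For a planar graph $\Gamma$, one can compute in polynomial time a visibility drawing in which the ends of all segments have integer coordinates of size $O(|V(\Gamma)|)$.
\end{theorem}

\begin{corollary}\label{cor:vis}
For a planar graph $\Gamma$, one can compute in polynomial time a visibility drawing in which the horizontal segments have distinct heights, and the coordinates of all ends are positive multiples of $8$, bounded by a polynomial in $|V(\Gamma)|$.
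\end{corollary}

\begin{proof}
Let $M=|E(\Gamma)|+1$. Replace each vertical segment with heights from $p$ to $q$ by one with heights from $Mp$ to $Mq+M-1$. If the $k$th edge has height $h$, move it to height $Mh+k$. A horizontal segment then meets the same vertical segments as before, and the vertical segments remain disjoint. Translate the drawing so that all coordinates are positive, and multiply them by $8$.
\end{proof}

\section{Proof of the main result}\label{sec:main}

The three parts of Theorem~\ref{thm:main} are independent. We prove them in order, each through a series of claims.

\subsection{Proof of Theorem~\ref{thm:main}(a)}

Let $\mathcal I$ be a proper family of $m$ intervals of $[1,n]$. Let $\opt$ be the least size of a subfamily that identifies $[1,n]$, with $\opt=\infty$ if there is none.

Let $A$ be the graph with vertex set $[0,n]$ that has an edge $\{l-1,r\}$ for each $[l,r]\in\mathcal I$. We regard subfamilies $F$ of $\mathcal I$ as sets of edges of $A$. For $x\in[1,n-1]$, we have $F(x)\ne F(x+1)$ if and only if the vertex $x$ is an end of an edge of $F$. For $x\in[1,n]$, we have $F(x)\ne\emptyset$ if and only if an edge of $F$ joins $[0,x-1]$ to $[x,n]$. For $x=1$ and $x=n$, such an edge covers the vertex $0$ and the vertex $n$, respectively. By Lemma~\ref{lem:consecutive}, $F$ therefore identifies $[1,n]$ if and only if
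\begin{equation}\label{eq:cover}
\text{$F$ covers $V(A)$, and for each $a\in[0,n-1]$ an edge of $F$ joins $[0,a]$ to $[a+1,n]$.}
\end{equation}

Let $A_{a,b}$ be the subgraph of $A$ induced by $[a,b]$. A \emph{scheme} on $[a,b]$ is a triple $(M,\varphi,L)$, where
\begin{itemize}
\item $M$ is a matching of $A_{a,b}$;
\item $\varphi$ assigns to each vertex $v$ of $U=[a,b]\setminus V(M)$ an edge of $A_{a,b}$ incident with $v$;
\item $L$ is an arbitrary set of edges of $A_{a,b}$.
\end{itemize}
Its \emph{support} is $M\cup\varphi(U)\cup L$, and its \emph{cost} is $|M|+|U|+|L|$. A scheme on $[0,b]$ is \emph{linked} if, for each $a\in[0,b-1]$, an edge of its support joins $[0,a]$ to $[a+1,b]$.

\begin{claim}\label{cl:scheme}
The least cost of a linked scheme on $[0,n]$ is $\opt$.
\end{claim}

\begin{proof}
The support of a linked scheme on $[0,n]$ satisfies~\eqref{eq:cover}, and its size is at most the cost. Conversely, let $F$ satisfy~\eqref{eq:cover}, and let $M$ be a maximal matching in $F$. For each vertex $v$ missed by $M$, choose an edge $\varphi(v)\in F$ incident with $v$. The other end of $\varphi(v)$ lies in $V(M)$, so these edges are distinct, and none of them is in $M$. Let $L$ consist of the remaining edges of $F$. Then $(M,\varphi,L)$ is a linked scheme of cost $|F|$.
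\end{proof}

We take an indeterminate $t$, indeterminates $x_e$ and $z_e$ for each edge $e$, and an indeterminate $y_{v,e}$ for each end $v$ of each edge $e$. The \emph{monomial} of a scheme of cost $k$ is
\[
t^{k}\prod_{e\in M}x_e\prod_{v\in U}y_{v,\varphi(v)}\prod_{e\in L}z_e .
\]
Distinct schemes have distinct monomials. Working over $\mathbb F_2$, let $Z_{a,b}$ be the sum of the monomials of all schemes on $[a,b]$, with $Z_{b+1,b}=1$. Let $P_b$ be the sum of the monomials of the linked schemes on $[0,b]$.

\begin{claim}\label{cl:eval}
For any values of the indeterminates in $\mathbb F_{2^s}$, the value of $P_n$ can be computed with polynomially many field operations.
\end{claim}

\begin{proof}
By the definition of a scheme,
\[
Z_{a,b}=\prod_{e\in E(A_{a,b})}(1+tz_e)\cdot\sum_{M}\ \prod_{e\in M}tx_e\prod_{v\in[a,b]\setminus V(M)}\Bigl(\sum_{e\in E(A_{a,b}),\ e\ni v}ty_{v,e}\Bigr),
\]
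where $M$ ranges over the matchings of $A_{a,b}$. So each $Z_{a,b}$ can be evaluated by Lemma~\ref{lem:pf}.

Given a scheme on $[0,b]$, let $a\in[0,b]$ be least such that no edge of its support joins $[0,a]$ to $[a+1,b]$. Such an $a$ exists, since $a=b$ qualifies. The scheme splits into a scheme on $[0,a]$, which is linked by the minimality of $a$, and a scheme on $[a+1,b]$. Conversely, a linked scheme on $[0,a]$ and any scheme on $[a+1,b]$ combine into a scheme on $[0,b]$ with this value of $a$. Monomials multiply under this bijection. Hence $Z_{0,b}=\sum_{a=0}^{b}P_aZ_{a+1,b}$, that is,
\[
P_b=Z_{0,b}-\sum_{a=0}^{b-1}P_a\,Z_{a+1,b}.
\]
This gives the values of $P_0,P_1,\dots,P_n$ in turn.
\end{proof}

\begin{claim}\label{cl:proper}
For proper families, deciding whether $\opt\le k$ is in RP. If $\opt<\infty$, then a smallest identifying subfamily can be found in randomized polynomial time, with exponentially small probability of failure.
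\end{claim}

\begin{proof}
Let $d=n+1+m$, which bounds the cost of every scheme. Write $P_n=\sum_{j=0}^dQ_jt^j$, where $Q_j$ is a polynomial of degree at most $d$ in the other indeterminates. No two monomials cancel. So by Claim~\ref{cl:scheme}, we have $Q_j=0$ for $j<\opt$, and $Q_{\opt}\ne0$ if $\opt<\infty$.

Construct the field $\mathbb F_{2^s}$ with $2d\le 2^s<4d$; an irreducible polynomial of degree $s$ can be found by exhaustive search. Give all indeterminates except $t$ independent uniformly random values in this field. Evaluate $P_n$ at $d+1$ values of $t$ by Claim~\ref{cl:eval}, and obtain the values of $Q_0,\dots,Q_d$ by interpolation. Accept if $Q_j$ has a nonzero value for some $j\le k$. This never happens when $\opt>k$. By Lemma~\ref{lem:SZ}, it happens with probability at least $1/2$ when $\opt\le k$. Repetition makes the probability of error exponentially small.

To find a solution, first determine $\opt$. Then go through the intervals, and discard an interval whenever the remaining family, which is still proper, has an identifying subfamily of size $\opt$. If no test errs, the final family contains such a subfamily $F$. It equals $F$, because any other member would have been discarded.
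\end{proof}

Let $G$ be a unit interval graph, ordered as in Theorem~\ref{thm:orders}(a). The sets $N[v]$ form a proper family, and $S$ is an identifying code if and only if $\{N[v]:v\in S\}$ identifies $V(G)$. So Claim~\ref{cl:proper} applies.

Now let $G$ be a bipartite permutation graph with parts $X$ and $Y$. We may assume that $G$ has no isolated vertex, since otherwise it has no open locating-dominating set. Vertices in different parts have disjoint open neighborhoods. Hence $S$ is an open locating-dominating set if and only if $S\cap Y$ is an $(X,Y)$-identifying code and $S\cap X$ is a $(Y,X)$-identifying code. By Theorem~\ref{thm:orders}(b), these are two independent instances of the problem in Claim~\ref{cl:proper}. This proves part~(a).\qed

\subsection{Proof of Theorem~\ref{thm:main}(b)}

The problems are clearly in NP. We give one reduction for all four cases, from the problem in Theorem~\ref{thm:VC}. The arrangement of the vertices in rows follows the universal graphs of~\cite{BL,Lozin}.

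Let $\Gamma$ be a planar graph, drawn as in Corollary~\ref{cor:vis}. Let $H$ be the largest coordinate in the drawing plus $8$, so that $H$ is even. Put $W=H$ in the \emph{interval case} and $W=H+1$ in the \emph{bipartite case}. A \emph{site} is a point $(i,x)\in[1,H]\times[0,W]$ with $i\equiv x\pmod 2$. There are four kinds of sites; see Figure~\ref{fig}.
\begin{itemize}
\item A site is \emph{main} if it lies on a vertical segment.
\item A site is \emph{empty} if it lies in the interior of a horizontal segment.
\item The \emph{side} sites of a horizontal segment with ends $(h,a)$ and $(h,a')$, where $a<a'$, are the sites $(h\pm1,x)$ with $a<x<a'$.
\item All other sites are \emph{double}. Let $D$ be their number.
\end{itemize}
Main sites and empty sites have even height, and no site is both main and empty. Side sites have height congruent to $\pm1$ modulo $8$. Every site with abscissa less than $8$ or greater than $H-8$ is double.

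\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.5]
\foreach \i in {-4,-2,2,4} {\foreach \x in {-2,2,4,6,10} {\fill[black!35] (\x,\i) circle (0.17);}}
\foreach \x in {-2,10} {\fill[black!35] (\x,0) circle (0.17);}
\foreach \i in {-3,3} {\foreach \x in {-1,1,3,5,7,9} {\fill[black!35] (\x,\i) circle (0.17);}}
\foreach \i in {-1,1} {\foreach \x in {-1,9} {\fill[black!35] (\x,\i) circle (0.17);}}
\draw[thick,dashed] (0,-4.8)--(0,4.8) (8,-4.8)--(8,4.8) (0,0)--(8,0);
\foreach \i in {-1,1} {\foreach \x in {1,3,5,7} {\draw[thick,fill=white] (\x,\i) circle (0.26);}}
\foreach \i in {-4,-2,0,2,4} {\foreach \x in {0,8} {\fill (\x,\i) circle (0.28);}}
\end{tikzpicture}
\caption{The sites near one edge of $\Gamma$. Main sites are black, side sites are white, double sites are gray, and empty sites are not drawn. The dashed lines are the edges of $\Gamma'$.}\label{fig}
\end{figure}

The graph $G$ has one vertex at each main or side site, two vertices at each double site, and no vertex at an empty site. The vertices of height $i$ form the row $R_i$. A vertex at $(i,x)$ is adjacent to a vertex at $(i+1,y)$ if and only if $y<x$. Each row is a clique in the interval case and an independent set in the bipartite case. There are no other edges. The graph $G$ can be built in polynomial time. Since abscissae in consecutive rows have different parities, it has the following property.
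\begin{enumerate}
\item[$(*)$] Let $u,v\in R_i$ be distinct. A third vertex is adjacent to exactly one of $u,v$ if and only if it lies in $R_{i-1}\cup R_{i+1}$ and its abscissa is strictly between those of $u$ and $v$.
\end{enumerate}
Here and below, $R_0=R_{H+1}=\emptyset$.

For $j\in[1,H]$, we define the $j$th \emph{marker site}. It is $(j+1,0)$ if $j$ is odd. If $j$ is even, it is $(j,W)$ in the interval case and $(j-1,W)$ in the bipartite case. Marker sites are double. A vertex $m_j$ at the $j$th marker site satisfies
\begin{equation}\label{eq:marker}
N[m_j]=R_j\cup R_{j+1}\ \text{ in the interval case},\qquad N(m_j)=R_j\ \text{ in the bipartite case}.
\end{equation}

\begin{claim}\label{cl:class}
The graph $G$ is a unit interval graph in the interval case, and a bipartite permutation graph in the bipartite case.
\end{claim}

\begin{proof}
Order the vertices lexicographically by their sites, breaking ties arbitrarily. Let $v$ be at $(i,x)$. In the interval case, $N[v]$ consists of all vertices whose sites lie strictly between $(i-1,x)$ and $(i+1,x)$ in this order. In the bipartite case, the parts are the union of the odd rows and the union of the even rows, and $N(v)$ consists of the vertices in the same range that belong to the other part. By~\eqref{eq:marker}, no vertex is isolated. Theorem~\ref{thm:orders} now applies.
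\end{proof}

Let $\Gamma'$ be the following graph on the main sites. Its \emph{vertical edges} join consecutive main sites of a vertical segment, and its \emph{horizontal edges} join the two ends of a horizontal segment. Let the segment of $v\in V(\Gamma)$ have length $4k_v$, and put $K=\sum_vk_v$.

\begin{claim}\label{cl:tau}
We have $\tau(\Gamma')=\tau(\Gamma)+K$.
\end{claim}

\begin{proof}
The main sites on the segment of $v$ form a path with $2k_v+1$ vertices. Let $O_v$ be the set of its $k_v+1$ sites whose height is divisible by $4$, and let $E_v$ be the set of its other $k_v$ sites. Both sets cover the path, and $E_v$ is its only vertex cover of size at most $k_v$. The ends of the horizontal edges lie in the sets $O_v$.

Given a vertex cover $C$ of $\Gamma$, take $O_v$ for $v\in C$ and $E_v$ for $v\notin C$. This is a vertex cover of $\Gamma'$ of size $|C|+K$. Conversely, let $C'$ be a vertex cover of $\Gamma'$. There are at most $|C'|-K$ vertices $v$ whose path contains more than $k_v$ members of $C'$. They include every $v$ with $C'\cap O_v\neq\emptyset$, so they cover $\Gamma$.
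\end{proof}

\begin{claim}\label{cl:lower}
Every locating-dominating set $S$ of $G$ has size at least $D+\tau(\Gamma')$.
\end{claim}

\begin{proof}
By $(*)$, the set $S$ contains a vertex at every double site. Call a site \emph{full} if it is not empty and all its vertices are in $S$. There are exactly $|S|-D$ full sites.

With each edge $e$ of $\Gamma'$, we associate a set $Q(e)$ of sites. If $e$ is vertical with ends $(i-1,a)$ and $(i+1,a)$, then $Q(e)$ consists of these ends and of $(i,a-1)$ and $(i,a+1)$. If $e$ is horizontal, then $Q(e)$ consists of its two ends and its side sites.

Every set $Q(e)$ contains a full site. Indeed, let $e$ be vertical as above. The sites $(i,a\pm1)$ have odd height, so they are not empty. If neither is full, then each has a vertex outside $S$, and $(*)$ shows that an end of $e$ is full. Similarly, if $e$ is horizontal and neither of its ends is full, then $(*)$ shows that one of its side sites is full.

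Next, for any site $\sigma$, the edges $e$ with $\sigma\in Q(e)$ have a common end. If $\sigma$ has even height, then $\sigma$ is itself an end of each of them. Suppose that $\sigma=(i,x)$ has odd height. At most one of $x\pm1$ is a multiple of $8$, so at most one of these edges is vertical. At most one of $i\pm1$ is a multiple of $8$, and horizontal segments have distinct heights, so at most one is horizontal. Suppose that there is one of each kind, with abscissa $a\in\{x-1,x+1\}$ and height $h\in\{i-1,i+1\}$, respectively. Then $(h,a)$ is an end of the vertical edge and lies on the horizontal segment. It is a main site, so it is an end of that segment too.

Replacing each full site that lies in some $Q(e)$ by such a common end gives a vertex cover of $\Gamma'$. Hence $\tau(\Gamma')\le|S|-D$.
\end{proof}

\begin{claim}\label{cl:upper}
The graph $G$ has a set of $D+\tau(\Gamma')$ vertices that is an open locating-dominating set in the interval case and an identifying code in the bipartite case.
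\end{claim}

\begin{proof}
Let $C$ be a minimum vertex cover of $\Gamma'$. Let $S$ consist of the vertices at the sites of $C$ and of one vertex at each double site. Then $|S|=D+\tau(\Gamma')$, and every row contains at least two vertices of $S$. We choose the vertices $m_j$ of~\eqref{eq:marker} in $S$.

\begin{subclaim}\label{cl:row}
If $u,v\in R_i\setminus S$ are distinct, then some vertex of $S$ is adjacent to exactly one of them.
\end{subclaim}

\noindent\emph{Proof.} The vertices $u$ and $v$ are at different sites, say $(i,x)$ and $(i,y)$ with $x<y$. By $(*)$, it suffices to find a site $(i\pm1,z)$ with $x<z<y$ that is double or belongs to $C$.

\emph{Case 1: $i$ is odd.} One of the points $(i\pm1,x+1)$ has height congruent to $2$ modulo $4$. This point is a site, and it is double or main. If it is main, then it is not an end of its vertical segment. So both points $(i\pm1,x+1)$ are ends of a vertical edge, and one of them is in $C$.

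\emph{Case 2: $i$ is even.} Each site $(i-1,z)$ with $x<z<y$ is a double site or a side site, so we may assume that all are side sites. They then belong to one horizontal segment, whose height is $i-2$ or $i$. If the height is $i-2$, then $i+1\equiv3\pmod 8$ and $i+1\le H$, so $(i+1,x+1)$ is a double site. If the height is $i$, then $(i,x)$ and $(i,y)$ lie on the segment. They are not empty, so they are its two ends. Then one of them is in $C$, contrary to $u,v\notin S$.~{\tiny($\Box$)}

\medskip
Consider first the interval case. Every vertex has a neighbor in $S$ in its own row. Let $u\in R_i$ and $v\in R_j$ be distinct, with $i\le j$. Suppose that $i=j$. If $u,v\notin S$, we apply Claim~\ref{cl:row}. If, say, $u\in S$, then $u\in N(v)\setminus N(u)$. Now suppose that $i<j$. If $v\ne m_j$, then $m_j\in N(v)\setminus N(u)$ by~\eqref{eq:marker}. If $v=m_j$, then $v$ has no neighbor in $R_i$, while $u$ has a neighbor in $S\cap R_i$. Thus $S$ is an open locating-dominating set.

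Consider next the bipartite case. By~\eqref{eq:marker}, every vertex has a neighbor in $S$. Let $u\in R_i$ and $v\in R_j$ be distinct. Suppose that $i=j$. If $u,v\notin S$, we apply Claim~\ref{cl:row}. If, say, $u\in S$, then $u\in N[u]\setminus N[v]$. Now suppose that $i\ne j$. If $u\neq m_j$, then $m_j\in N[v]\setminus N[u]$. If $u=m_j$, then a vertex of $S\cap R_j$ other than $v$ lies in $N[u]\setminus N[v]$. Thus $S$ is an identifying code.
\end{proof}

By Claims~\ref{cl:tau}, \ref{cl:lower} and~\ref{cl:upper}, the least size of a locating-dominating set of $G$ is $D+K+\tau(\Gamma)$. This is also the least size of an open locating-dominating set in the interval case, and of an identifying code in the bipartite case. Together with Claim~\ref{cl:class} and Theorem~\ref{thm:VC}, this proves part~(b).\qed

\subsection{Proof of Theorem~\ref{thm:main}(c)}

Let $G$ be a connected graph of order $n\ge2$ in one of the two classes. Let $c$, the rows $R_i$ and the order $\prec$ be as in Lemma~\ref{lem:dist}. In this subsection, the words first, last, after and interval refer to $\prec$. For distinct vertices $u,v$, let $\Eq(u,v)$ be the set of vertices that do not resolve them.

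\begin{claim}\label{cl:eq}
Let $u\in R_i$ and $v\in R_j$ be distinct, with $i\le j$.
\begin{enumerate}
\item[(a)] If $i=j$, then $s$ resolves $u,v$ if and only if $s\in\{u,v\}$, or $s\notin R_i$ and $s$ lies between $u$ and $v$.
\item[(b)] If $j-i=c$ and $v\prec u$, then
\[
\Eq(u,v)=\{s:v\prec s\prec u\}\cup\{s\in R_i:u\prec s\}\cup\{s\in R_j:s\prec v\}.
\]
\item[(c)] In all other cases, $\Eq(u,v)$ meets at most three rows, and it meets each in an interval of that row.
\end{enumerate}
\end{claim}

\begin{proof}
Part (a) is immediate from Lemma~\ref{lem:dist}. Let $i<j$ and $s\in R_h\setminus\{u,v\}$. The same lemma gives
\[
d(s,v)-d(s,u)=\begin{cases}
(j-i)-c\,(\ind{s\prec u}-\ind{s\prec v}), & h<i,\\
(j-i)-c\,\ind{v\prec s}, & h=i,\\
i+j-2h+c\,(\ind{s\prec v}-\ind{u\prec s}), & i<h<j,\\
c\,\ind{s\prec u}-(j-i), & h=j,\\
c\,(\ind{v\prec s}-\ind{u\prec s})-(j-i), & h>j.
\end{cases}
\]
The first and fifth lines vanish exactly when $j-i=c$ and $v\prec s\prec u$. The second vanishes exactly when $j-i=c$ and $v\prec s$, and the fourth exactly when $j-i=c$ and $s\prec u$. Under the hypothesis of (b), the third line occurs only for $c=2$ and $2h=i+j$, and it then vanishes exactly when $v\prec s\prec u$. This proves (b).

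In the remaining cases, the first and fifth lines never vanish. For fixed $h$, the third line is a nonincreasing function of $s$, so it vanishes on an interval of $R_h$. If $j-i\ne c$, then only the third line can vanish, and only when $2h\in\{i+j-c,\,i+j,\,i+j+c\}$. If $j-i=c$ and $u\prec v$, then $\Eq(u,v)$ lies in the $c+1\le3$ rows $R_i,\dots,R_j$. It meets $R_i$ in $\{s\in R_i:v\prec s\}$ and $R_j$ in $\{s\in R_j:s\prec u\}$. This proves (c).
\end{proof}

We first deal with pairs in different rows. A \emph{tail} is a set obtained by deleting at most one vertex from a row, or from a set of the form $\{w\}\cup\{s\in R:w\prec s\}$, where $R$ is a row and $w$ is any vertex. A \emph{head} is defined in the same way with the order reversed. Let $\mathcal B$ be the family of all unions of a head, a tail and at most six further vertices. This family can be listed in polynomial time.

\begin{claim}\label{cl:B}
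Every resolving set $S$ contains a set $B\in\mathcal B$ that resolves all pairs of vertices in different rows.
\end{claim}

\begin{proof}
Let $R$ be the row of the last vertex of $S$. If $S\subseteq R$, put $S^+=S$. By Claim~\ref{cl:eq}(a), at most one vertex of $R$ is then outside $S$. Otherwise, let $w$ be the last vertex of $S\setminus R$, and put $S^+=\{s\in S:w\preceq s\}$. By Claim~\ref{cl:eq}(a), at most one vertex of $R$ after $w$ is outside $S$. In both cases, $S^+$ is a tail. Define a head $S^-\subseteq S$ symmetrically.

If $S$ meets at least four rows, let $S^0$ consist of four vertices of $S$ from different rows. Otherwise, let $S^0$ consist of the first and the last vertex of $S$ in each row that $S$ meets. Put $B=S^-\cup S^0\cup S^+$. Then $B\in\mathcal B$.

Suppose that $B\subseteq\Eq(u,v)$, where $u\in R_i$, $v\in R_j$ and $i<j$. We show that $S\subseteq\Eq(u,v)$, which is a contradiction. If Claim~\ref{cl:eq}(c) applies to the pair, then $S^0$ meets at most three rows. So $S^0$ contains the first and last vertex of $S$ in each row, and the inclusion follows.

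Assume therefore that Claim~\ref{cl:eq}(b) applies, and that there is a vertex $s\in S\setminus\Eq(u,v)$. Then $u\preceq s$ or $s\preceq v$. In the first case, choose the last such $s$. All vertices of $S$ after $s$ are in $\Eq(u,v)$ and come after $u$, so they lie in $R_i$. If there are any, then $R=R_i$. Thus no vertex of $S\setminus R$ comes after $s$. Hence $s\in S^+\subseteq\Eq(u,v)$, contrary to the choice of $s$. The case $s\preceq v$ is symmetric, with $S^-$ and $R_j$ in place of $S^+$ and $R_i$.
\end{proof}

\begin{claim}\label{cl:DP}
Given $B\subseteq V(G)$, one can find in polynomial time a smallest set $S\supseteq B$ that resolves all pairs of vertices in the same row.
\end{claim}

\begin{proof}
Let $w_1\prec\dots\prec w_n$ be the vertices. For a set $S$ and $p\in[0,n]$, call a row $R$ \emph{pending at $p$} if it contains a vertex $w_q\notin S$ with $q\le p$ such that none of $w_{q+1},\dots,w_p$ is in $S\setminus R$. Let $\Pi_p$ be the set of rows pending at $p$. Then $\Pi_0=\emptyset$, and if $R$ is the row of $w_p$, then
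\begin{equation}\label{eq:step}
\Pi_p=\begin{cases}\Pi_{p-1}\cap\{R\}, &\text{if } w_p\in S,\\ \Pi_{p-1}\cup\{R\}, &\text{if } w_p\notin S.\end{cases}
\end{equation}
By Claim~\ref{cl:eq}(a), the set $S$ resolves all pairs in the same row if and only if the second case of~\eqref{eq:step} never occurs with $R\in\Pi_{p-1}$.

As $S$ varies, $\Pi_p$ takes at most $2p+1$ values. Indeed, it takes one value if $S$ contains none of $w_1,\dots,w_p$. Otherwise, it is determined by the largest $q\le p$ with $w_q\in S$ and by $\Pi_q$, and~\eqref{eq:step} leaves at most two possibilities for $\Pi_q$.

Starting from $(0,\emptyset)$, we build a directed acyclic graph on the pairs $(p,\Pi_p)$ that can be reached. From $(p-1,\Pi)$, we draw an arc of length $1$ for the first case of~\eqref{eq:step}. We draw an arc of length $0$ for the second case, provided that $w_p\notin B$ and the row of $w_p$ is not in $\Pi$. This graph has $O(n^2)$ nodes. Its paths from $(0,\emptyset)$ to the nodes $(n,\Pi)$ correspond to the sets $S\supseteq B$ that resolve all pairs in the same row, and the length of a path is $|S|$. A shortest such path gives the required set.
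\end{proof}

For each $B\in\mathcal B$ that resolves all pairs in different rows, we compute the set given by Claim~\ref{cl:DP}. Each of these sets is a resolving set. By Claim~\ref{cl:B}, applied to a minimum resolving set, the smallest of them is a minimum resolving set. This proves part~(c), and with it Theorem~\ref{thm:main}.\qed

\section{Beyond the four problems and the two classes}\label{sec:beyond}

The algorithm of Claim~\ref{cl:proper} applies to more general codes. An \emph{$r$-identifying code} is defined like an identifying code, with balls of radius $r$ in place of closed neighborhoods. Part (c) below is the problem for which an approximation scheme was given in~\cite{DFNS}.

\begin{corollary}
Each of the following can be found in randomized polynomial time, whenever it exists.
\begin{enumerate}
\item[(a)] A minimum $(X,Y)$-identifying code of a unit interval graph, for any given sets $X$ and $Y$.
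\item[(b)] A minimum $r$-identifying code of a unit interval graph, for any given $r$.
\item[(c)] A smallest subfamily of a given family of closed intervals of equal length that identifies a given finite set of points on the real line.
\end{enumerate}
\end{corollary}

\begin{proof}
By Claim~\ref{cl:proper}, it suffices to exhibit a proper family in each case. For (a), order $X$ as in Theorem~\ref{thm:orders}(a). The ends of the nonempty traces $N[y]\cap X$ are nondecreasing in $y$. For (b), let $f(v)$ and $g(v)$ be the ends of $N[v]$. By induction on $r$, the ball of radius $r$ around $v$ is the interval from $f^r(v)$ to $g^r(v)$, and these ends are nondecreasing in $v$. For (c), take the nonempty traces of the intervals on the points. If one trace lay inside another and avoided both of its ends, then the first interval would be shorter than the second.
\end{proof}

A class of graphs is \emph{hereditary} if it is closed under taking induced subgraphs. Unless $\mathrm P=\mathrm{NP}$, the classes in Theorem~\ref{thm:main}(b) cannot be replaced by smaller hereditary classes.

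\begin{corollary}
Assume that $\mathrm P\ne\mathrm{NP}$, and let $\mathcal C$ be a hereditary class of graphs.
\begin{enumerate}
\item[(a)] If $\mathcal C$ consists of bipartite permutation graphs, then \IDp\ is NP-complete on $\mathcal C$ if and only if $\mathcal C$ contains all bipartite permutation graphs. The same holds for \LDp.
\item[(b)] If $\mathcal C$ consists of unit interval graphs, then \OLDp\ is NP-complete on $\mathcal C$ if and only if $\mathcal C$ contains all unit interval graphs. The same holds for \LDp.
\end{enumerate}
On every proper hereditary subclass of either class, these problems can be solved in polynomial time.
\end{corollary}

\begin{proof}
The hardness statements are Theorem~\ref{thm:main}(b). Lozin~\cite{Lozin} proved that every proper hereditary subclass of either class has bounded clique-width. Each of the three problems asks for a smallest vertex set satisfying a fixed first-order formula. Such problems can be solved in polynomial time on every class of bounded clique-width~\cite{CMR,OS}.
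\end{proof}

\section{Conclusion}\label{sec:conclu}

Theorem~\ref{thm:main} answers Problem~\ref{prob}. The four problems are all NP-complete on interval graphs and on permutation graphs, but they behave differently on the two subclasses. In particular, the metric dimension is easy to compute on both, although location-domination, its local counterpart, is hard. For identifying codes, the bipartite permutation graphs form a minimal hereditary class of triangle-free graphs on which the problem is NP-complete, unless $\mathrm P=\mathrm{NP}$.

The main question left is whether randomness can be removed from Theorem~\ref{thm:main}(a). By~\eqref{eq:cover}, it would suffice to find, in deterministic polynomial time, a smallest edge cover that crosses every cut of a given chain. The algorithm for the metric dimension also has a large exponent, which comes from listing the family $\mathcal B$, and we have not tried to reduce it.

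Finally, the proofs of (a) and (c) both start from an end of a linear order. Can minimum identifying codes and the metric dimension also be computed efficiently in proper circular-arc graphs, where this order becomes cyclic?

\end{document}
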